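\documentclass[12pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hc}{\mathrm{h.c.}}
\begin{document}

\begin{center}
{\LARGE\bf Gravity and Parity Violation\\[0.2cm]
without Additional Particles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

With a Clifford algebra valued Higgs field we construct a theory in which
ordinary parity is an exact, spontaneously broken symmetry, although the
only particles are those of the standard model and the graviton.
Right-handed neutrinos are optional. The Clifford relation reduces the
Higgs field to one tetrad and one point on a four-sphere, and a positivity
condition ties the handedness of the fermions to this point. The two ground
states give $V-A$ and $V+A$ interactions, for quarks as well as leptons.
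The theory is free of ghosts and anomalies, admits arbitrary masses and
mixings, and tends to the standard model for a large radius of the sphere.
All matter couples to one metric obeying the full Einstein equations, so
that the equivalence principle holds. It is an effective theory whose scale
may be as high as the Planck mass. We prove that no other field space with
an electroweak symmetric point admits parity with this particle content.

\section*{1. Introduction}

In 1997 Geitner, Ketterer and Dehnen (cited below as GKD) proposed a common
origin for gravity and weak parity violation. Building on the spin-gauge
theory of Dehnen and Hitzer (1995), they treated the Dirac matrices as a
Higgs field with isospin indices. Left- and right-handed fermions enter
alike, the ground state of this field distinguishes them, and its
excitations mediate gravity. Their mechanism removes the right-handed
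charged current of the leptons only. It forces massless neutrinos and
leaves all neutral currents vector-like. Gravity appears in linear
approximation and with different fields for different fermions, so that the
equivalence principle fails. The construction of a common metric was left
open. Geitner, Hanauske and Hitzer (1998) carried the pure gravitational
sector to second order.

All realistic theories of spontaneous parity violation known to us need
additional particles. Left-right models add an $SU(2)_R$ (Pati and Salam,
1974; Senjanovi\'c and Mohapatra, 1975). Mirror models add fermions and
usually gauge bosons (Lee and Yang, 1956; Foot et al., 1991; Hall and
Harigaya, 2018; Craig et al., 2021). Cahill (2016) keeps the standard gauge
group, at the price of mirror fermions and a pseudoscalar. Models that
trace the handedness to gravity also contain further fields (Nesti and
Percacci, 2008; Alexander et al., 2014; Maiezza and Nesti, 2022). The usual
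reason is that parity would turn the fermion representation of the standard
model into its inequivalent complex conjugate (Choi et al., 1993; McNamara
and Reece, 2022).

This argument assumes that the representation is the same at every gauge
symmetric point of the Higgs field space. Our central idea is to give up
that assumption. The Higgs field will lie on a four-sphere. At the north
pole the left-handed fermions are doublets and the right-handed ones
singlets. At the south pole the roles are reversed. Parity exchanges the
poles, and the known Higgs boson is its order parameter.

In the present paper we realize this idea with a single Clifford algebra
valued field and obtain the following results.
\begin{enumerate}
\item There is a parity invariant, ghost-free and anomaly-free theory with
the standard gauge group, one Higgs boson, and 45 or 48 Weyl fermions. It
reduces to the standard model with arbitrary masses and mixings, up to
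terms suppressed by a freely adjustable scale $f$ (Sections 3--6).
\item In the version with 48 Weyl fermions, one choice of a coupling
constant makes the $W$ and $Z$ couplings of all fermions exactly the
standard ones, for every $f$ (Section 6).
\item If the standard gauge group and fermions are present at a gauge
symmetric point, parity is impossible on any contractible scalar field
space. With one Higgs doublet and no other scalars, our field space is the
only possible one (Section 7).
\item There is one metric for all matter, and it obeys the nonlinear
Einstein equations (Section 8).
\end{enumerate}
Apart from the discussion of anomalies, all statements refer to the tree
level.

Several ingredients are known. The four-sphere is the target of the minimal
composite Higgs model (Agashe et al., 2005), and fermions on a coset space
go back to Callan et al.\ (1969). Clifford algebra valued maps into $S^4$
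occur in Chamseddine et al.\ (2014), and field dependent chiral projectors
in lattice gauge theory (L\"uscher, 1999). Craig, Lee and Lee (2025)
describe fermions by vector bundles over the Higgs field space. Criado
(2026) has classified the four-dimensional electroweak scalar manifolds.
The new step is to place the quarks and leptons in the two half-spin
bundles of the sphere, and thereby to make parity a symmetry.

\section*{2. Parity in the Spin-gauge Theory}

We first recall the mechanism of GKD and show that another choice of ground
state cannot repair it. We use $\hbar=c=1$ and the signature $(+,-,-,-)$.

The Weyl spinors $\psi_L$ and $\psi_R$ are both isospin doublets. The Weyl
matrices $\sigma^\mu_{L,R}=(1,\mp\sigma^m)$ are replaced by a Higgs field
with ground state $\sigma^\mu_{L,R}N_{L,R}$, where $N_{L,R}$ are constant,
invertible, Hermitian isospin matrices. With
$D_\mu=\partial_\mu+i\mathcal A_\mu$ one has for either handedness
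\begin{equation}
\tfrac i2\psi^\dagger\sigma^\mu ND_\mu\psi+\hc
=\bigl(\tfrac i2\psi^\dagger\sigma^\mu N\partial_\mu\psi+\hc\bigr)
-\tfrac12\psi^\dagger\sigma^\mu\{N,\mathcal A_\mu\}\psi .
\tag{2.1}
\end{equation}
Charge conservation requires $N=\diag(N_u,N_d)$, where the blocks act on
the upper and lower members of any number of doublets. Such an $N$ commutes
with the neutral generators. After the fields are normalized, the $Z$
couplings are therefore still vector-like.

The $W$ coupling contains the matrix $\frac12(N_u+N_d)$. For positive $N$,
normalization turns it into
\begin{equation}
\tfrac12N_u^{-1/2}(N_u+N_d)N_d^{-1/2}
=\tfrac12\bigl(X+(X^\dagger)^{-1}\bigr),\qquad X=N_u^{1/2}N_d^{-1/2}.
\tag{2.2}
\end{equation}
If $x_i$ are the singular values of $X$, those of (2.2) are
$\frac12(x_i+1/x_i)\ge1$. Thus a positive $N$ can never weaken the charged
current. Decoupling requires $N_u=-N_d$, and then half of the states have
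negative norm. This is the choice $N_R\propto-\sigma^3$ of GKD. Their
right-handed neutrino is a ghost, as the sign in their equation (8.14b)
shows.

We shall keep an indefinite $N$ but admit only its positive subspace. To
retain the right number of fermions, we let $N$ act on a doublet and two
singlets.

\section*{3. The Model}

The gauge group is $\mathcal G=SU(3)\times SU(2)\times U(1)$, together with
the local spin group $SL(2,\mathbb C)$. Let $\Psi$ be a Dirac spinor with
values in an isospin space $\mathbb C^2\oplus\mathbb C^2$. It also carries
a family index and an index for the three quark colours and the lepton. The
upper isospin block is a weak doublet of hypercharge $y$. The lower block
consists of two singlets of hypercharge $y\pm\frac12$. Here $y=\frac16$ for
quarks and $y=-\frac12$ for leptons. Both handednesses have the same
covariant derivative,
\begin{equation}
\begin{aligned}
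D_\mu&=\nabla_\mu+i\diag(\mathsf W_\mu,\mathsf B_\mu)
+ig_1yB_\mu+ig_3C_\mu,\\
\mathsf W_\mu&=\tfrac12g_2W^j_\mu\tau^j,\qquad
\mathsf B_\mu=\tfrac12g_1B_\mu\tau^3 ,
\end{aligned}
\tag{3.1}
\end{equation}
where $\tau^j$ are Pauli matrices and $C_\mu$ is the gluon potential.
Further, $\gamma^a$ denote the constant Dirac matrices, with
$\gamma_5\Psi_{R,L}=\pm\Psi_{R,L}$.

On the isospin space we define five Hermitian matrices with
$\{\Gamma_A,\Gamma_B\}=2\delta_{AB}$ by
\begin{equation}
\Gamma(n)=n_A\Gamma_A=
\begin{pmatrix}n_5&\Phi\\ \Phi^\dagger&-n_5\end{pmatrix},
\qquad \Phi=n_4+in_j\tau^j .
\tag{3.2}
\end{equation}
Conjugation with $\mathcal G$ preserves their span. It leaves $n_5$ fixed,
and the second column of $\Phi$ is a doublet of hypercharge $\frac12$.

Our only Higgs field is
\begin{equation}
\Sigma^\mu=E^{\mu A}_a\,\gamma_5\gamma^a\,\Gamma_A ,
\qquad \{\Sigma^\mu,\Sigma^\nu\}=-2g^{\mu\nu}\,\mathbf 1 ,
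\tag{3.3}
\end{equation}
with real $E^{\mu A}_a$. It acts trivially on the remaining indices. The
Clifford relation in (3.3) is imposed at every point, with some
time-oriented Lorentzian metric $g$, which it thereby defines.

This relation can be solved completely. For a covector $p$ consider the
$4\times5$ matrix $x(p)$ with entries $x_a^A=p_\mu E^{\mu A}_a$. Then
\begin{equation}
-(p_\mu\Sigma^\mu)^2=\eta^{ab}x^A_ax^A_b
+x_a^Ax_b^B\,\gamma^{[a}\gamma^{b]}\,\Gamma_{[A}\Gamma_{B]} .
\tag{3.4}
\end{equation}
The unit matrix and the products $\gamma^a\gamma^b\Gamma_A\Gamma_B$ with
$a<b$, $A<B$ are linearly independent. Hence all $2\times2$ minors of
$x(p)$ vanish, and $\eta^{ab}x^A_ax^A_b=g(p,p)$.

Take $p$ timelike and $q$ spacelike. Then $x(p)=u\otimes n$ and
$x(q)=u'\otimes n'$ with unit vectors $n,n'\in\mathbb R^5$. As $u$ is
timelike and $u'$ spacelike, they are linearly independent. The matrix
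$x(p+q)$ has rank at most one, which forces $n'=\pm n$. One timelike and
three spacelike covectors form a basis, and therefore
\begin{equation}
\Sigma^\mu=\gamma_5\tilde\gamma^\mu\,\Gamma(n),\qquad
\tilde\gamma^\mu=e^\mu_a\gamma^a,\qquad
g^{\mu\nu}=\eta^{ab}e^\mu_ae^\nu_b,\qquad n\in S^4 .
\tag{3.5}
\end{equation}
Conversely, every such field satisfies (3.3). The only ambiguity is
$(e,n)\to(-e,-n)$, and we remove it by taking $e_0^\mu$ future directed.
\emph{The field $\Sigma^\mu$ thus consists of exactly one tetrad and one
point of $S^4$.} In (3.1), $\nabla_\mu$ is the torsion-free spin connection
of this tetrad, so there are no separate spin-gauge bosons.

In the notation of Section 2, (3.5) means $N_L=\Gamma$ and $N_R=-\Gamma$.
For a future directed timelike $t$,
\[
\gamma^0\Sigma^\mu t_\mu=(-\gamma_5\Gamma)(\gamma^0\tilde\gamma^\mu t_\mu)
\]
is a product of commuting Hermitian matrices, and the second factor is
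positive. We require $\Psi$ to lie in the positive eigenspace of this
product, that is,
\begin{equation}
\gamma_5\Gamma(n)\Psi=-\Psi .
\tag{3.6}
\end{equation}
This condition is gauge covariant. It is part of the definition of the
field space, like the constraint of a nonlinear sigma model. It leaves 16
Weyl fields per family and implies
$\bar\Psi\Sigma^\mu=\bar\Psi\tilde\gamma^\mu$.

The action is $\int\sqrt{-g}\,\mathcal L\,d^4x$ with
\begin{equation}
\begin{aligned}
\mathcal L={}&\bigl(\tfrac i2\bar\Psi\Sigma^\mu D_\mu\Psi+\hc\bigr)
-\bar\Psi\mathcal M\Psi+\kappa\,n_5\bar\Psi\Sigma^\mu K_\mu\Psi
-\tfrac14\textstyle\sum F_{\mu\nu}F^{\mu\nu}\\
&-\frac{1}{128\pi G}\tr(\Sigma^\mu\Sigma^\nu\mathcal R_{\mu\nu})
-\frac{f^2}{128}\tr(D_\alpha\Sigma^\mu D^\alpha\Sigma_\mu)-V ,\\
K_\mu={}&\tfrac i2[\Gamma_5,D_\mu\Gamma],\qquad
V=\tfrac\lambda4\bigl(f^2(1-n_5^2)-v^2\bigr)^2 .
\end{aligned}
\tag{3.7}
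\end{equation}
The sum runs over the twelve gauge fields, the traces run over spin and
isospin, and $\mathcal R_{\mu\nu}=\frac14R_{ab\mu\nu}\gamma^a\gamma^b$ is
the spin curvature. The constants satisfy $\lambda>0$ and $0<v<f$, and
$\kappa$ is real and may be zero. The matrix $\mathcal M=\diag(0,M)$ is an
ordinary gauge invariant Dirac mass of the singlets. We have
$M=\diag(M_u,M_d)$ for quarks and $M=\diag(M_\nu,M_e)$ for leptons, with
Hermitian matrices in family space.

From (3.5) follow
$\Sigma^\mu\Sigma^\nu=-\tilde\gamma^\mu\tilde\gamma^\nu$ and
$D_\alpha\Sigma^\mu=\gamma_5\tilde\gamma^\mu D_\alpha\Gamma$. Taking the
traces, with $R=R_{ab\mu\nu}e^{\mu a}e^{\nu b}$, the second line of (3.7)
becomes
\begin{equation}
-\frac{R}{16\pi G}+\frac{f^2}{2}D_\alpha n\cdot D^\alpha n-V .
\tag{3.8}
\end{equation}
All kinetic terms now have their standard form and sign, so there are no
ghosts.

Parity acts in the ordinary way. With $\Lambda=\diag(1,-1,-1,-1)$ and all
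fields on the right evaluated at $\Lambda x$,
\begin{equation}
P:\quad \Psi\to i\gamma^0\Psi,\qquad
\Sigma^\mu\to\Lambda^\mu{}_\nu\,\gamma^0\Sigma^\nu\gamma^0,\qquad
\mathcal A_\mu\to\Lambda^\nu{}_\mu\mathcal A_\nu
\tag{3.9}
\end{equation}
for every gauge potential $\mathcal A_\mu$. Because
$\gamma^0\gamma_5\gamma^a\gamma^0=-\gamma_5\Lambda^a{}_b\gamma^b$, the
tetrad is reflected and $n\to-n$. Condition (3.6) is preserved, since
\[
\gamma_5\Gamma(-n)\gamma^0\Psi=\gamma^0\gamma_5\Gamma(n)\Psi .
\]
After $\bar\Psi\Sigma^\mu$ is replaced by $\bar\Psi\tilde\gamma^\mu$, the
Lagrangian contains only scalar and vector bilinears and is even in $n$.
\emph{Hence $P$ is an exact symmetry of the theory.}

\section*{4. Symmetry Breaking}

The potential has its minimum $V=0$ at
\begin{equation}
n_5=\pm\cos\theta_0,\qquad \sin\theta_0=v/f,\qquad 0<\theta_0<\pi/2 .
\tag{4.1}
\end{equation}
A constant $n$ of this kind, with flat tetrad and all other fields zero,
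solves the field equations. It breaks $\mathcal G$ to
$\mathcal K=SU(3)\times U(1)_{\rm em}$. The component $n_5$ is gauge
invariant and odd under $P$. The two signs in (4.1) therefore give
inequivalent ground states exchanged by $P$, and parity is broken
spontaneously. We choose the upper sign.

For $n_5>-1$ the general solution of (3.6) is
\begin{equation}
\begin{aligned}
\Psi_L&=\frac{1}{\sqrt{2(1+n_5)}}
\begin{pmatrix}(1+n_5)\psi_L\\ \Phi^\dagger\psi_L\end{pmatrix},\\
\Psi_R&=\frac{1}{\sqrt{2(1+n_5)}}
\begin{pmatrix}-\Phi\psi_R\\ (1+n_5)\psi_R\end{pmatrix}.
\end{aligned}
\tag{4.2}
\end{equation}
Using $\Phi^\dagger\Phi=1-n_5^2$ one checks that $\Gamma\Psi_L=\Psi_L$ and
$\Gamma\Psi_R=-\Psi_R$, and that both maps preserve the norm. By gauge
covariance $\psi_L$ is a doublet of hypercharge $y$, and $\psi_R$ consists
of two singlets of hypercharge $y\pm\frac12$. These are the quantum numbers
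of the standard model with right-handed neutrinos. The parity image of
(4.2) is regular for $n_5<1$ and has right-handed doublets. The two charts
cover the sphere, so the theory is regular everywhere, including the poles.

Put $\Phi=(\sqrt2/f)(\tilde H,H)$ with $\tilde H=i\tau^2H^*$. On the
northern hemisphere the scalar terms in (3.8) are
\begin{equation}
|D_\mu H|^2+
\frac{\partial_\mu(H^\dagger H)\,\partial^\mu(H^\dagger H)}
{2(f^2-2H^\dagger H)}
-\lambda\bigl(H^\dagger H-\tfrac12v^2\bigr)^2 .
\tag{4.3}
\end{equation}
Insertion of (4.2) into the mass term gives exactly
$-\frac12\bar\psi_L\Phi M\psi_R+\hc$ For quarks this reads
\begin{equation}
-\bar\psi_L\bigl(\tilde HY_uu_R+HY_dd_R\bigr)+\hc,\qquad
Y=\frac{M}{\sqrt2f},
\tag{4.4}
\end{equation}
and likewise for leptons. Any Yukawa matrix can be made Hermitian by a
unitary rotation of the right-handed fields. Thus (4.4) reproduces
arbitrary masses and mixing matrices.

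The derivative $D_\mu$ is block diagonal, whereas $K_\mu$ is off-diagonal
and linear in $D_\mu\Phi$. The remaining fermion terms of (3.7) therefore
equal the standard kinetic terms of $\psi_{L,R}$ plus terms at least
quadratic in $\Phi=O(1/f)$. At fixed $H,Y,v,\lambda,\kappa$ we obtain
\begin{equation}
\mathcal L=\mathcal L_{\rm SM}-\frac{R}{16\pi G}+O(f^{-2}),
\tag{4.5}
\end{equation}
with corrections analytic in the components of $H$ for $2H^\dagger H<f^2$.
The scale $f$ is not tied to the weak scale. It may be the Planck mass, at
which GKD place the breaking of parity.

\section*{5. The Field Equations for the Fermions}

Away from the poles we use the unitary gauge $\Phi=\sin\theta$,
$n_5=\cos\theta$. With $c=\cos\frac\theta2$ and $s=\sin\frac\theta2$,
equation (4.2) becomes
\begin{equation}
\Psi_L=\begin{pmatrix}c\,\chi_L\\ s\,\chi_L\end{pmatrix},\qquad
\Psi_R=\begin{pmatrix}-s\,\chi_R\\ c\,\chi_R\end{pmatrix},\qquad
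\chi=\begin{pmatrix}u\\ d\end{pmatrix}\ \text{or}\
\begin{pmatrix}\nu\\ e\end{pmatrix}.
\tag{5.1}
\end{equation}
Parity, followed by the gauge transformation $-1\in SU(2)$, acts as
$\chi\to i\gamma^0\chi$, $\theta\to\pi-\theta$.

Let $\Delta_\mu=\mathsf W_\mu-\mathsf B_\mu$. In the kinetic term the
derivatives of $\theta$ cancel. The isospin part of (3.1) reduces to
$\mathsf B_\mu+c^2\Delta_\mu$ on $\chi_L$ and to
$\mathsf B_\mu+s^2\Delta_\mu$ on $\chi_R$. Furthermore,
\begin{equation}
K_\mu=\begin{pmatrix}
0&i\partial_\mu\sin\theta-\Delta_\mu\sin\theta\\
-i\partial_\mu\sin\theta-\Delta_\mu\sin\theta&0\end{pmatrix}
\tag{5.2}
\end{equation}
reduces to $-\Delta_\mu\sin^2\theta$ on $\chi_L$ and to
$+\Delta_\mu\sin^2\theta$ on $\chi_R$. With the electric charge
$Q=y+\frac12\tau^3$ the field equations are therefore
\begin{equation}
\begin{aligned}
\Bigl[\,&i\tilde\gamma^\mu(\nabla_\mu+ig_3C_\mu+ig_1QB_\mu)\\
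&-\tfrac12\tilde\gamma^\mu\bigl(1-g_A(\theta)\gamma_5\bigr)\Delta_\mu
-\tfrac12M\sin\theta\Bigr]\chi=0 ,
\end{aligned}
\tag{5.3}
\end{equation}
where
\begin{equation}
g_A(\theta)=\cos\theta\,(1+2\kappa\sin^2\theta) .
\tag{5.4}
\end{equation}
The same axial coupling $g_A$ appears for quarks and leptons. It equals
$+1$ at the north pole, vanishes on the equator and equals $-1$ at the
south pole. In the ground state the mass matrices are $m=vM/2f$. The
neutrino mass is as free as the others.

The right-handed neutrinos can also be removed without violating parity.
Let $\mathcal N$ be the leptonic singlet of hypercharge zero in $\Psi$, and
impose in addition to (3.6) the Majorana condition
\begin{equation}
\mathcal N=\mathcal N^c .
\tag{5.5}
\end{equation}
It is gauge invariant. It is also parity invariant, because $i\gamma^0$
commutes with charge conjugation. In the chart (4.2) it reads
\begin{equation}
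\nu_R=\frac{\sqrt2}{f(1+n_5)}\,(\tilde H^\dagger\ell_L)^c ,
\tag{5.6}
\end{equation}
where $\ell_L$ is the lepton doublet. In the other chart the parity image
of (5.6) holds. Thus (5.5) eliminates exactly one Weyl field per family at
every point of the sphere, and the kinetic form remains positive.

What is left are the 45 Weyl fields of the minimal standard model. The
neutrino Yukawa term turns into the operator of Weinberg (1979), of order
$1/f$. All other corrections to the standard model are $O(f^{-2})$. Taking
$M_\nu$ real and symmetric, and putting $\nu_L=c\,\nu$, $\nu_R^c=s\,\nu$ in
(5.1), one finds the Majorana mass matrix $m_\nu=v^2M_\nu/2f^2$. Reality of
$M_\nu$ is no restriction, since any complex symmetric matrix is made real
and diagonal by a unitary rotation of $\ell_L$.

\section*{6. The Field Equations for the Gauge Bosons}

In the unitary gauge we have
\begin{equation}
\tfrac12f^2D_\mu n\cdot D^\mu n
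=\tfrac12f^2\partial_\mu\theta\,\partial^\mu\theta
+\tfrac14f^2\sin^2\theta\,\tr(\Delta_\mu\Delta^\mu).
\tag{6.1}
\end{equation}
With the usual Weinberg rotation, $g_Z^2=g_1^2+g_2^2$ and $s_W=g_1/g_Z$,
\[
\Delta_\mu=\frac12\begin{pmatrix}g_ZZ_\mu&\sqrt2g_2W^+_\mu\\
\sqrt2g_2W^-_\mu&-g_ZZ_\mu\end{pmatrix},\qquad
g_1B_\mu=eA_\mu-g_Zs_W^2Z_\mu .
\]
Hence $M_A=0$, $M_W=g_2v/2$ and $M_Z=g_Zv/2$.

We write the field equations for the version with right-handed neutrinos,
at $\theta=\theta_0$ and without the standard Yang--Mills
self-interactions. Summation over all fermions is understood:
\begin{equation}
\begin{aligned}
\nabla_\nu A^{\nu\mu}&=e\,\bar\chi\tilde\gamma^\mu Q\chi,\\
\nabla_\nu Z^{\nu\mu}+M_Z^2Z^\mu
&=g_Z\,\bar\chi\tilde\gamma^\mu
\bigl[\tfrac14(1-g_A\gamma_5)\tau^3-s_W^2Q\bigr]\chi,\\
\nabla_\nu W^{-\,\nu\mu}+M_W^2W^{-\mu}
&=\frac{g_2}{2\sqrt2}\bigl[\bar u\tilde\gamma^\mu(1-g_A\gamma_5)d
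+\bar\nu\tilde\gamma^\mu(1-g_A\gamma_5)e\bigr].
\end{aligned}
\tag{6.2}
\end{equation}
The ratio of the right- and left-handed charged couplings is
$(1-g_A)/(1+g_A)$. For $\kappa=0$ it equals
$\tan^2(\theta_0/2)\simeq v^2/4f^2$, which is about $10^{-32}$ for
$f=10^{18}$\,GeV. For
\begin{equation}
\kappa=\frac{1}{2\cos\theta_0\,(1+\cos\theta_0)}
\tag{6.3}
\end{equation}
equation (5.4) gives $g_A(\theta_0)=1$. \emph{Then the charged and neutral
currents of quarks and leptons are exactly those of the standard model, for
every $f>v$}, and the right-handed neutrinos decouple from both $W$ and
$Z$. In the other ground state $g_A=-1$, and the interaction is $V+A$.

Chiral fermions in a curved field space can have anomalies that are
invisible near the ground state (Moore and Nelson, 1984). We show that
there are none.

The eigenspaces $S^\pm_n$ of $\Gamma(n)$ are the two half-spin
representations of the stabilizer $Spin(4)$ of $n$. They form the half-spin
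bundles of $S^4$. The three colours and the lepton form a $\mathbf 4$, on
which colour and $y$ act through $SU(4)=Spin(6)$, because
$3\cdot\frac16-\frac12=0$. Since $S^-$ is equivalent to its conjugate, the
left-handed fields $(\Psi_L,\Psi_R^c)$ of one family take values in
\begin{equation}
\mathcal E_{16}=(S^+\otimes\mathbf 4)\oplus(S^-\otimes\bar{\mathbf 4}).
\tag{6.4}
\end{equation}
This is a half-spin bundle of $TS^4\oplus\mathbb R^6$, with fibre the
$\mathbf{16}$ of $Spin(10)$.

Every configuration of $n$ and the gauge fields thus defines a $Spin(10)$
bundle with connection on space-time, and our kinetic term is that of a
$\mathbf{16}$ coupled to it. The $\kappa$-term only shifts the $Spin(4)$
part of this connection, and mass terms do not affect anomalies. Any
anomaly of our theory would therefore be an anomaly of the $Spin(10)$
theory. The latter has no perturbative anomaly. It has no global one
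either, because $\Omega_5^{\rm Spin}(BSpin(10))=0$ (Garc\'ia-Etxebarria and
Montero, 2019).

Parity is covered by the theorem of Yonekura (2026): if a four-dimensional
theory with a connected and simply connected gauge group is anomaly-free,
then gauging its $CP$ symmetry introduces no new anomaly. To apply it, note
that $S^\pm_{-n}=S^\mp_n$. Hence $P$ acts antilinearly on the
$\mathbf{16}$, exchanges the two $SU(2)$ factors of $Spin(4)$ and commutes
with $SU(4)$. The $CP$ transformation of the $Spin(10)$ theory does the
same after multiplication by a suitable group element, so that the product
reflects one axis of $\mathbb R^{10}$. By Schur's lemma the two maps differ
by one phase on each summand of (6.4). Both square to $\pm1$, so these
phases agree up to a sign. The relative sign is an element of $Spin(4)$,
and the common phase can be absorbed in the fields. Thus $P$ belongs to the
anomaly-free symmetry group of the $Spin(10)$ theory.

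Finally, (5.5) is the kernel of an invariant surjection of
$\mathcal E_{16}$ onto a trivial line bundle. Therefore
$\mathcal E_{16}=\mathcal E_{15}\oplus\mathbb C$. The last summand is a
neutral fermion that admits a parity invariant Majorana mass and so carries
no anomaly. \emph{Both versions of the theory are free of gauge,
gravitational, sigma model and parity anomalies.}

\section*{7. The Higgs Field and its Field Space}

a) In the version with right-handed neutrinos, variation of $\theta$ gives
\begin{equation}
\begin{aligned}
f^2\nabla^\mu\nabla_\mu\theta+V'(\theta)
={}&\tfrac12f^2\sin\theta\cos\theta\,\tr(\Delta_\mu\Delta^\mu)
-\tfrac12\cos\theta\,\bar\chi M\chi\\
&+\tfrac12g_A'(\theta)\,\bar\chi\tilde\gamma^\mu\gamma_5\Delta_\mu\chi .
\end{aligned}
\tag{7.1}
\end{equation}
The only scalar particle is $h=f(\theta-\theta_0)$, with
$m_h^2=2\lambda v^2\cos^2\theta_0$. Its couplings to pairs of gauge bosons
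and of fermions are the standard ones times $\cos\theta_0$.

The two ground states are connected by a classical solution. If gravity,
fermions and gauge fields are neglected, a static $\theta(z)$ obeys the
first integral $\frac12f^2\theta'^2=V$. For $w=\cot\theta$ this becomes
$w'=\sqrt{\lambda/2}\,f(\cos^2\theta_0-w^2\sin^2\theta_0)$, so that
\begin{equation}
\cot\theta(z)=\cot\theta_0\,\tanh(m_hz/2).
\tag{7.2}
\end{equation}
Across this wall $g_A$ changes sign.

b) We now ask which other field spaces could serve. Consider any theory
with gauge group $\mathcal G$ whose scalars take values in a connected
manifold $\mathcal X$ with a smooth $\mathcal G$-action. Its left-handed
Weyl fields, including the conjugates of the right-handed ones, take values
in a $\mathcal G$-equivariant complex vector bundle $\mathcal E$ over
$\mathcal X$. We make two assumptions.

First, there is a point $x_0\in\mathcal X$ fixed by $\mathcal G$ at which
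$\mathcal E_{x_0}$ is the representation $\rho$ of the standard model, with
45 or 48 components. Such a fixed point is what permits an expansion in a
linearly transforming Higgs field (Alonso et al., 2016).

Second, there is a parity symmetry which acts pointwise on the fields, with
photon and gluons as polar vectors. The induced automorphism of the gauge
algebra fixes $su(3)$ and $Q$, and hence the central component of $Q$, the
hypercharge. It is therefore inner and can be undone by a constant gauge
transformation. Parity then gives a diffeomorphism $p$ of $\mathcal X$
commuting with $\mathcal G$, and equivariant antilinear isomorphisms
$\mathcal E_x\to\mathcal E_{p(x)}$.

It follows that $x_1=p(x_0)$ is a fixed point with
$\mathcal E_{x_1}\cong\bar\rho$. Now $\rho$ contains the hypercharge $+1$
but not $-1$. So $\bar\rho\not\cong\rho$ and $x_1\ne x_0$.

Suppose that $\mathcal X$ were contractible, and let $T$ be a maximal torus
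of $\mathcal G$. The projection $ET\times_T\mathcal X\to BT$ would induce
an isomorphism in cohomology. The points $x_0$ and $x_1$ define two
sections of it, and both would induce the inverse isomorphism. Applying
them to the equivariant Chern character of $\mathcal E$ gives
\begin{equation}
\sum_{\omega}e^{\omega}=\sum_{\omega}e^{-\omega},
\tag{7.3}
\end{equation}
where $\omega$ runs over the weights of $\rho$. Distinct exponentials are
linearly independent, so $\rho$ and $\bar\rho$ would have the same weights.
This is a contradiction. \emph{Thus $\mathcal X$ cannot be contractible,
whatever its dimension.} In particular it cannot be a vector space, as it
is in renormalizable theories.

Let now $\mathcal X$ be four-dimensional, with the Higgs doublet as tangent
space at $x_0$. Near $x_0$ the action is linear, so the principal orbits
are $S^3=\mathcal G/\mathcal K$ and have codimension one. By the theorem of
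Mostert (1957; see Bredon, 1972, Ch.~IV), the orbit space is a connected
one-dimensional manifold whose boundary points are the non-principal
orbits. We have found two of these, $x_0$ and $x_1$. The orbit space is
therefore a closed interval, and $\mathcal X$ is the union of two invariant
four-balls around these points. By $p$, both balls carry the doublet
action.

The gluing map is an equivariant diffeomorphism of $S^3\subset\mathbb C^2$.
It must send $(0,1)$ to a point fixed by $\mathcal K$. Hence it is
multiplication by a phase, and it extends over the ball. Consequently
$\mathcal X$ is $S^4$ with the action (3.2), in agreement with the list of
Criado (2026).

It remains to determine $\mathcal E$. Equivariantly homotopic maps from a
compact space induce isomorphic equivariant bundles (Segal, 1968). Over
each ball $\mathcal E$ is therefore the product with its central fibre,
$\rho$ or $\bar\rho$. The two products are glued along the equator
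$\mathcal G/\mathcal K$. By equivariance this gluing is fixed by its value
at one point, which is a $\mathcal K$-isomorphism $\rho\to\bar\rho$. By
Schur's lemma the set of these isomorphisms is homeomorphic to a product of
groups $GL(m_i,\mathbb C)$, and so it is connected. A path between two
gluings defines an equivariant bundle over $S^4\times[0,1]$, whose two ends
are isomorphic. Hence there is at most one such bundle, and Sections 3 and
5 provide it.

\emph{Under the two assumptions above, and with one Higgs doublet as the
only scalar, parity forces $\mathcal X=S^4$. It also forces $\mathcal E$ to
be three copies of $\mathcal E_{15}$ or of $\mathcal E_{16}$, according to
the number of fermions.} This determines the field space. Further invariant
terms may still be added to the Lagrangian (3.7).

\section*{8. Higgs-Field Gravity}

By (3.5) the remaining excitations of $\Sigma^\mu$ are those of the tetrad.
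The conditions (3.6) and (5.5) do not contain it, so it can be varied at
fixed $\Psi$ and $n$. The antisymmetric part of the resulting equation
follows from the fermion equations by local spin invariance. With (3.8) the
symmetric part is
\begin{equation}
R_{\mu\nu}-\tfrac12g_{\mu\nu}R=8\pi G\,T_{\mu\nu},
\tag{8.1}
\end{equation}
where
\begin{equation}
\begin{aligned}
T_{\mu\nu}={}&\bigl(\tfrac i2\bar\Psi\tilde\gamma_{(\mu}D_{\nu)}\Psi
+\hc\bigr)+\kappa\,n_5\bar\Psi\tilde\gamma_{(\mu}K_{\nu)}\Psi\\
&+f^2D_\mu n\cdot D_\nu n
-\textstyle\sum F_{\mu\alpha}F_\nu{}^\alpha\\
&-g_{\mu\nu}\bigl(\tfrac12f^2D_\alpha n\cdot D^\alpha n-V
-\tfrac14\textstyle\sum F_{\alpha\beta}F^{\alpha\beta}\bigr).
\end{aligned}
\tag{8.2}
\end{equation}
We have used that the fermionic Lagrangian, being quadratic in the
fermions, vanishes on solutions. These are Einstein's equations without
linearization. Quarks, leptons and bosons all contribute to the source with
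the same constant $G$.

Conversely, every fermion equation (5.3) contains the same
$\tilde\gamma^\mu\nabla_\mu$, and the bosonic terms contain the same
$g^{\mu\nu}$. In the short wavelength limit, with the gauge fields switched
off and $\theta=\theta_0$, each species obeys $g^{\mu\nu}p_\mu p_\nu=m^2$
and follows the geodesics of $g$. The coupling of all matter is minimal, so
this is a metric theory in the sense of Thorne et al.\ (1973). The only
scalar is the massive $h$, which produces no long-range force.
\emph{The equivalence principle holds as in general relativity, and the
isotopic effects found by GKD are absent.} The curvature term in (3.7) is a
choice. That there is only one tetrad for all isospin components is a
consequence of (3.3).

Some questions remain open. The theory is not renormalizable, and we give
no completion above the scale $f$. Section 7 shows that a linear field
space cannot provide one with the same gauge group and fermions. The ratio
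$v/f$ is adjusted by hand, as is the ratio of the weak and Planck scales in
the standard model. The Hermitian quark mass matrices produce no strong
$CP$ phase at tree level, but parity would allow a gluonic term
$n_5F\tilde F$, so we do not claim to solve the strong $CP$ problem.
Finally, if the walls (7.2) formed in the early Universe, they must have
been diluted, for example by inflation.

\section*{References}
\begin{itemize}
\item[] Agashe, K., Contino, R., and Pomarol, A. (2005).
{\sl Nucl. Phys. B}, {\bf 719}, 165.
\item[] Alexander, S., Marcian\`o, A., and Smolin, L. (2014).
{\sl Phys. Rev. D}, {\bf 89}, 065017.
\item[] Alonso, R., Jenkins, E. E., and Manohar, A. V. (2016).
{\sl JHEP}, {\bf 08}, 101.
\item[] Bredon, G. E. (1972). {\sl Introduction to Compact Transformation
Groups}, Academic Press, New York.
\item[] Cahill, K. (2016). arXiv:1606.01225.
\item[] Callan, C. G., Coleman, S., Wess, J., and Zumino, B. (1969).
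{\sl Phys. Rev.}, {\bf 177}, 2247.
\item[] Chamseddine, A. H., Connes, A., and Mukhanov, V. (2014).
{\sl JHEP}, {\bf 12}, 098.
\item[] Choi, K., Kaplan, D. B., and Nelson, A. E. (1993).
{\sl Nucl. Phys. B}, {\bf 391}, 515.
\item[] Craig, N., Garcia Garcia, I., Koszegi, G., and McCune, A. (2021).
{\sl JHEP}, {\bf 09}, 130.
\item[] Craig, N., Lee, I-K., and Lee, Y.-T. (2025). arXiv:2509.07101.
\item[] Criado, J. C. (2026). arXiv:2601.20940.
\item[] Dehnen, H., and Hitzer, E. (1995).
{\sl Int. J. Theor. Phys.}, {\bf 34}, 1981.
\item[] Foot, R., Lew, H., and Volkas, R. R. (1991).
{\sl Phys. Lett. B}, {\bf 272}, 67.
\item[] Garc\'ia-Etxebarria, I., and Montero, M. (2019).
{\sl JHEP}, {\bf 08}, 003.
\item[] Geitner, A., Hanauske, M., and Hitzer, E. (1998).
arXiv:gr-qc/9801048.
\item[] Geitner, A., Ketterer, D., and Dehnen, H. (1997).
arXiv:gr-qc/9712074.
\item[] Hall, L. J., and Harigaya, K. (2018). {\sl JHEP}, {\bf 10}, 130.
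\item[] Lee, T. D., and Yang, C. N. (1956).
{\sl Phys. Rev.}, {\bf 104}, 254.
\item[] L\"uscher, M. (1999). {\sl Nucl. Phys. B}, {\bf 549}, 295.
\item[] Maiezza, A., and Nesti, F. (2022).
{\sl Eur. Phys. J. C}, {\bf 82}, 491.
\item[] McNamara, J., and Reece, M. (2022). arXiv:2212.00039.
\item[] Moore, G., and Nelson, P. (1984).
{\sl Phys. Rev. Lett.}, {\bf 53}, 1519.
\item[] Mostert, P. S. (1957). {\sl Ann. Math.}, {\bf 65}, 447;
errata, {\bf 66}, 589.
\item[] Nesti, F., and Percacci, R. (2008).
{\sl J. Phys. A}, {\bf 41}, 075405.
\item[] Pati, J. C., and Salam, A. (1974).
{\sl Phys. Rev. D}, {\bf 10}, 275.
\item[] Segal, G. (1968). {\sl Publ. Math. IH\'ES}, {\bf 34}, 129.
\item[] Senjanovi\'c, G., and Mohapatra, R. N. (1975).
{\sl Phys. Rev. D}, {\bf 12}, 1502.
\item[] Thorne, K. S., Lee, D. L., and Lightman, A. P. (1973).
{\sl Phys. Rev. D}, {\bf 7}, 3563.
\item[] Weinberg, S. (1979). {\sl Phys. Rev. Lett.}, {\bf 43}, 1566.
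\item[] Yonekura, K. (2026). arXiv:2602.11475.
\end{itemize}
\end{document}
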